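\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title[Zeros of one-forms on liftable threefolds]{Nakano Vanishing and Zeros of One-Forms on Threefolds in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that on a smooth projective threefold of general type in odd characteristic that lifts to $W_2(k)$, every global one-form has a zero. This gives the inequality conjectured by Hacon--Kov\'acs and Luo--Zhang, and proved over $\mathbb C$ by Popa--Schnell, for all $W_2(k)$-liftable smooth projective varieties of dimension at most three in odd characteristic.
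\end{abstract}
\maketitle

\section{Introduction}

The relation between the zeros of holomorphic one-forms and the positivity of the canonical bundle has been studied since the work of Carrell \cite{Car74}. Over the complex numbers it is now well understood. Zhang \cite{Zha97} showed that every one-form has a zero when the canonical bundle is ample. Luo and Zhang \cite{LZ05} proved the same for threefolds of general type, and Hacon and Kov\'acs \cite{HK05} for smooth minimal varieties of general type. Their conjecture for arbitrary varieties was settled by Popa and Schnell. It is closely related to the theorems of Migliorini \cite{Mig95} and Kov\'acs \cite{Kov96} on smooth families over curves of genus at most one.

Call a subspace $W\subseteq H^0(X,\Omega^1_X)$ \emph{zero-free} if none of its nonzero elements vanishes at a point of $X$. The complex theorem reads as follows.

\begin{theorem}[\cite{PS14}]
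If $X$ is a smooth complex projective variety and $W\subseteq H^0(X,\Omega^1_X)$ is zero-free, then
\begin{equation}\label{PS}
\dim W\le \dim X-\kappa(X).
\end{equation}
\end{theorem}

We ask whether \eqref{PS} holds over an algebraically closed field $k$ of characteristic $p>0$ for varieties that lift to $W_2(k)$. If $K_X$ is ample and $\dim X\le p$, then Zhang's proof carries over, because Deligne, Illusie and Raynaud proved Nakano vanishing in this setting \cite[Corollaire 2.8]{DI87}. The same corollary treats nef and big line bundles on surfaces. For threefolds with $K_X$ not ample we know of no earlier result. Liftings to $W_2(k)$ were used for related isotriviality questions by de Cataldo \cite{dC}, with applications in characteristic $0$.

The proof in \cite{PS14} applies Hodge theory to a resolution of a cyclic cover branched along a singular divisor, and such a cover has no reason to lift. Specialization does not help either: $X$ need not lift to characteristic $0$, and when it does, its one-forms need not lift with it. We use instead the following vanishing theorem, in which $L$ is not assumed to be semiample or to lift.

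\begin{thmx}[Theorem \ref{van}]\label{A}
Let $X$ be a smooth projective variety of dimension at least $3$ in characteristic $p\ge3$ that lifts to $W_2(k)$. Let $L$ be a nef and big divisor that is not numerically trivial on any prime divisor of $X$. Then $H^b(X,\Omega^a_X(-L))=0$ for $a+b\le 2$.
\end{thmx}

The version of this theorem in degree one gives the extremal case of \eqref{PS} in every dimension and every positive characteristic.

\begin{thmx}[Theorem \ref{corank}]
If a smooth projective variety $X$ of dimension $n$ lifts to $W_2(k)$ and has a zero-free space of one-forms of dimension $n-1$, then $\kappa(X)\le1$.
\end{thmx}

Our main result answers the question in dimension three for odd $p$.

\begin{thmx}[Theorem \ref{main} and Corollaries \ref{ineq} and \ref{curves}]\label{C}
Let $X$ be a smooth projective threefold in characteristic $p\ge3$ that lifts to $W_2(k)$. Then \eqref{PS} holds for every zero-free $W$. If $X$ is of general type, then every global one-form on $X$ has a zero, and $X$ has no smooth morphism onto $\PP^1$ or onto a nonzero abelian variety.
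\end{thmx}

Here $X$ need not be minimal, and the forms need not come from the Albanese variety. The main difficulty is to verify the hypothesis of Theorem \ref{A} for $L=K_X$, since the vanishing fails without it even over $\mathbb C$. Proposition \ref{key} shows that a one-form without zeros rules out $K_X$-trivial divisors. Its proof uses adjunction at a log canonical threshold, as in work on rational chain connectedness \cite{HM07,GNT19}, but takes the threshold only along curves on which the form is nonzero. It requires neither the semiampleness of $K_X$ nor the rationality of canonical singularities, and so it covers $p=3$ and $p=5$.

We do not prove \eqref{PS} in general for liftable varieties of dimension at least four, or for threefolds in characteristic $2$. We also do not know whether the lifting is necessary in Theorem \ref{C}. For surfaces in odd characteristic it is not (Proposition \ref{surf}).

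\section{Conventions and preliminaries}

Throughout, $k$ is algebraically closed of characteristic $p>0$. Varieties and curves are integral, and $\equiv$ denotes numerical equivalence. We say that a one-form $\omega$ on $X$ is \emph{nonzero on} a subvariety $Z$ if its pullback to the smooth locus of $Z$ is nonzero. For singularities of pairs we follow \cite{KM98,Kol13}.

\subsection{Liftings and vanishing theorems}
A variety $X$ \emph{lifts to $W_2(k)$} if it is the closed fiber of a flat $W_2(k)$-scheme. For a divisor $M$ on a smooth projective $X$, put
$$h_j(M)=\sum_{a+b=j}h^b(X,\Omega^a_X(M)).$$

\begin{theorem}[{\cite[Th\'eor\`eme 2.1 and the proof of Lemme 2.9]{DI87}}]\label{DI}
If $X$ is smooth and projective and lifts to $W_2(k)$, then $h_j(M)\le h_j(pM)$ for every divisor $M$ and every $j<p$.
\end{theorem}

We use Fujita's vanishing theorem in its Serre dual form.

\begin{theorem}[\cite{Fuj83}]\label{Fuj}
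Let $X$ be smooth and projective, $V$ a vector bundle and $A$ an ample divisor. There is $t_0$ such that $H^i(X,V(-tA-M))=0$ for all $i<\dim X$, all $t\ge t_0$ and all nef divisors $M$.
\end{theorem}

The next fact is standard (cf.\ \cite{CvS09}).

\begin{lemma}\label{down}
Let $\phi:X\to X'$ be the blow-up of a smooth variety along a smooth subvariety. If $X$ lifts to $W_2(k)$, then so does $X'$.
\end{lemma}
\begin{proof}
A lifting $\widetilde X$ gives an exact sequence $0\to\cO_X\xrightarrow{p}\cO_{\widetilde X}\to\cO_X\to0$. We have $\phi_*\cO_X=\cO_{X'}$ and $R^1\phi_*\cO_X=0$. So $\phi_*\cO_{\widetilde X}$ sits in a sequence of the same form on $X'$, and it is the structure sheaf of a flat lifting.
\end{proof}

\subsection{Birational geometry of threefolds}
Mori's cone theorem holds for smooth projective varieties in every characteristic \cite[Theorem 1.24]{KM98}. In dimension three the rays are described by the following theorem of Mori and Koll\'ar.

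\begin{theorem}[{\cite[Theorem 1.1]{Kol91}}]\label{rays}
Let $X$ be a smooth projective threefold with $\kappa(X)\ge0$. Every $K_X$-negative extremal ray has a contraction $\phi:X\to X'$ to a projective variety, of one of the following kinds.
\begin{enumerate}
\item $X'$ is smooth and $\phi$ is the blow-up of a smooth curve.
\item $\phi$ contracts to a point a divisor $E$ which is a plane or an integral quadric, and $\cO_E(-E)$ is ample.
\end{enumerate}
\end{theorem}

A divisor on a smooth threefold has a log resolution by blow-ups with smooth centers \cite{Cut09}. We will run a minimal model program on such a resolution.

\begin{theorem}[{\cite[Theorem 1.1]{HW22}}]\label{HW}
Let $(X',\Delta')$ be a three-dimensional $\QQ$-factorial dlt pair over a perfect field of positive characteristic. Let $\mu:X'\to X$ be a projective birational morphism to a normal $\QQ$-factorial variety with $\operatorname{Exc}(\mu)\subseteq\lfloor\Delta'\rfloor$. Then there is a $(K_{X'}+\Delta')$-MMP over $X$ which ends with a minimal model.
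\end{theorem}

\subsection{Two facts about prime divisors}

\begin{lemma}\label{div}
Let $X$ be a smooth projective variety of dimension $n\ge2$, $H$ an ample divisor and $E$ a prime divisor.
\begin{enumerate}
\item[(a)] If $L$ is big and $L|_E\equiv0$, then $E^2\cdot H^{n-2}<0$.
\item[(b)] If $\omega$ is a one-form without zeros and $E^2\cdot H^{n-2}<0$, then $\omega$ is nonzero on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $mL\sim A+aE+D'$, where $A$ is ample, $a\ge0$, and $D'$ is effective and does not contain $E$. Intersecting with $E\cdot H^{n-2}$ gives $aE^2\cdot H^{n-2}<0$.

(b) Suppose that $\omega$ is zero on $E$. The conormal map $\cO_E(-E)\to\Omega^1_X|_E$ is nonzero, and at the generic point of $E$ its image is spanned by $\omega$. Since $\omega$ has no zeros, the quotient $(\Omega^1_X/\cO_X\omega)|_E$ is locally free on the integral scheme $E$. Hence the conormal map factors through $\cO_E\,\omega\cong\cO_E$. This gives a nonzero section of $\cO_E(E)$, so $E^2\cdot H^{n-2}\ge0$.
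\end{proof}

\section{Nakano vanishing in low degree for nef divisors}

\begin{theorem}\label{van}
Let $X$ be a smooth projective variety of dimension $n$ that lifts to $W_2(k)$, $H$ an ample divisor and $L$ a nef divisor.
\begin{enumerate}
\item[(a)] If $n\ge2$ and $L^2\cdot H^{n-2}>0$, then $H^b(X,\Omega^a_X(-L))=0$ for $a+b\le1$.
\item[(b)] If $n\ge3$, $p\ge3$, $L$ is big and $L|_E\not\equiv0$ for every prime divisor $E$, then $H^b(X,\Omega^a_X(-L))=0$ for $a+b\le2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) is essentially known: it combines \cite{DI87} with the asymptotic vanishing of $H^1$, for which see \cite[\S4]{Lan} and \cite[\S4.1]{KT26}. The condition on divisors in (b) cannot be dropped. If $\phi:X\to\PP^3$ is the blow-up of a point, then $R^2\phi_*\Omega^2_X\ne0$. By Serre duality, $H^1(X,\Omega^1_X(-L))\ne0$ when $L$ is the pullback of a sufficiently ample divisor.
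\end{remark}

The proof rests on three lemmas about large multiples of $L$. None of them uses a lifting.

\begin{lemma}\label{H0}
Let $Z$ be a projective variety, $V$ a vector bundle on $Z$, and $L\not\equiv0$ a nef Cartier divisor. Then $H^0(Z,V(-qL))=0$ for $q\gg0$.
\end{lemma}
\begin{proof}
Let $H$ be ample and $d=\dim Z$. A curve of positive $L$-degree is a component of a proper intersection of $d-1$ members of some $|mH|$. As $L$ is nef, this gives $L\cdot H^{d-1}>0$. Embed $V$ in a sum of copies of some $\cO_Z(sH)$. For $q\gg0$ we have $(sH-qL)\cdot H^{d-1}<0$, so $\cO_Z(sH-qL)$ has no sections.
\end{proof}

\begin{lemma}\label{H1}
Let $X$ be smooth and projective of dimension at least $2$. Let $L$ be nef and big, with $L|_E\not\equiv0$ for every prime divisor $E$. Then for every vector bundle $V$ we have $H^1(X,V(-qL))=0$ for $q\gg0$.
\end{lemma}
\begin{proof}
Write $mL\sim A+D$ with $A$ ample and $D$ effective. After multiplying this relation by a large integer, Theorem \ref{Fuj} gives
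$$H^1(X,V(D-qL))=H^1(X,V(-A-(q-m)L))=0\qquad(q\ge m).$$
So $H^1(X,V(-qL))$ is a quotient of $H^0(D,V(D-qL)|_D)$. The sheaf $V(D)|_D$ has a finite filtration whose graded pieces are vector bundles on prime components of $D$. Now apply Lemma \ref{H0} to each piece.
\end{proof}

For the trivial bundle one can gain a degree. The device is the usual local splitting of Frobenius along a divisor on a regular scheme.

\begin{lemma}\label{gain}
Let $X$ be smooth and projective, $L$ nef and big, and $1\le j<\dim X$. Suppose that for every vector bundle $V$ we have $H^{j-1}(X,V(-qL))=0$ for $q\gg0$. Then $H^j(X,\cO_X(-qL))=0$ for $q\gg0$.
\end{lemma}
\begin{proof}
As in the previous proof, there are $m$ and an effective divisor $D$ with $H^j(X,\cO_X(D-qL))=0$ for all $q\ge m$. Choose $e$ such that $p^e$ exceeds the multiplicity of $D$ at every closed point, and let $F$ be the absolute Frobenius.

The sheaf $F^e_*\cO_X(D)$ is locally free, with fiber $\cO_X(D)/\m_x^{[p^e]}\cO_X(D)$ at a closed point $x$. The canonical section of $\cO_X(D)$ is nonzero in every such fiber. So it defines an exact sequence of vector bundles
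$$0\to\cO_X\to F^e_*\cO_X(D)\to V\to0 .$$
Twisting by $-qL$ and using the projection formula, we get an exact sequence
$$H^{j-1}(X,V(-qL))\to H^j(X,\cO_X(-qL))\to H^j(X,\cO_X(D-p^eqL)).$$
The outer terms vanish for $q\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
By Theorem \ref{DI} we have $h_j(-L)\le h_j(-p^eL)$ for all $e$ and all $j<p$. It is therefore enough to prove the vanishing with $qL$ in place of $L$, for $q\gg0$. The groups with $b=0$ vanish by Lemma \ref{H0}.

(a) It remains to treat $H^1(X,\cO_X(-qL))$. If $n=2$, then $L$ is big, and Lemmas \ref{H0} and \ref{gain} apply. If $n>2$, Theorem \ref{Fuj} provides a smooth connected ample divisor $Y$ with $H^1(X,\cO_X(-Y-qL))=0$ for all $q\ge0$. We may take $Y$ in a multiple of $|H|$. Our group then injects into $H^1(Y,\cO_Y(-qL))$, which vanishes for $q\gg0$ by induction on $n$. This induction does not require $Y$ to lift.

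(b) Lemma \ref{H1} treats $b=1$. It also supplies the hypothesis of Lemma \ref{gain} for $j=2$, which treats $(a,b)=(0,2)$.
\end{proof}

\section{Varieties with $n-1$ independent one-forms}

The first application shows the method in its simplest form.

\begin{theorem}\label{corank}
Let $X$ be a smooth projective variety of dimension $n$ that lifts to $W_2(k)$. If $X$ has a zero-free space of one-forms of dimension $n-1$, then $\kappa(X)\le1$.
\end{theorem}
\begin{proof}
Suppose that $\kappa(X)\ge2$. The forms give an exact sequence of vector bundles
\begin{equation}\label{seq1}
0\to\cO_X^{\oplus(n-1)}\to\Omega^1_X\to\cO_X(K_X)\to0 .
\end{equation}
If $K_X$ is not nef, the cone theorem gives a morphism $u:\PP^1\to X$ with $\deg u^*K_X<0$. By the dual of \eqref{seq1}, $u^*T_X$ has a line subbundle of positive degree with trivial quotient, so it is globally generated. Then $X$ is separably uniruled and $\kappa(X)=-\infty$ \cite[IV.1.9 and IV.1.11]{Kol96}, contrary to our assumption.

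Thus $K_X$ is nef, and $\kappa(X)\ge2$ gives $K_X^2\cdot H^{n-2}>0$ for ample $H$. Twisting \eqref{seq1} by $-K_X$ yields an exact sequence
$$H^0(X,\Omega^1_X(-K_X))\to H^0(X,\cO_X)\to H^1(X,\cO_X(-K_X))^{\oplus(n-1)}.$$
Its outer terms vanish by Theorem \ref{van}(a), which is absurd.
\end{proof}

\section{On the zeros of one-forms on threefolds of general type}

\begin{theorem}\label{main}
Let $X$ be a smooth projective threefold of general type in characteristic $p\ge3$ that lifts to $W_2(k)$. Then every $\omega\in H^0(X,\Omega^1_X)$ has a zero.
\end{theorem}

We prove two propositions first. The first reduces to the minimal case, by an argument familiar over $\mathbb C$ (cf.\ \cite{LZ05,HS21}).

\begin{proposition}\label{mmp}
Let $X$ be a smooth projective threefold with $\kappa(X)\ge0$ that lifts to $W_2(k)$ and has a one-form without zeros. Then $X$ is birational to a smooth projective threefold with the same properties and with nef canonical divisor.
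\end{proposition}
\begin{proof}
Let $\omega$ be the form. If $K_X$ is not nef, take a contraction $\phi:X\to X'$ as in Theorem \ref{rays}. In case (2), a resolution of $E$ is rational and has no nonzero one-forms. So $\omega$ is zero on $E$, which contradicts Lemma \ref{div}(b).

Hence $\phi$ is the blow-up of a smooth curve in a smooth threefold, and $X'$ lifts by Lemma \ref{down}. The form $\omega$ extends across the center, which has codimension two, so $\omega=\phi^*\omega'$. Any point above a zero of $\omega'$ would be a zero of $\omega$. Thus $\omega'$ has no zeros, and we conclude by induction on the Picard number.
\end{proof}

The second proposition does not involve a lifting.

\begin{proposition}\label{key}
Let $X$ be a smooth projective threefold in characteristic $p\ge3$ with $K_X$ nef and big. If $X$ has a one-form $\omega$ without zeros, then $K_X|_E\not\equiv0$ for every prime divisor $E$.
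\end{proposition}
\begin{proof}
Suppose that $K_X$ is numerically trivial on some prime divisor. By Lemma \ref{div},
\begin{equation}\label{nz}
\omega\text{ is nonzero on every prime divisor $E$ with }K_X|_E\equiv0.
\end{equation}
Let $\mathcal S$ be the set of curves $\sigma\subset X$ such that $K_X\cdot\sigma=0$ and $\omega$ is nonzero on $\sigma$. It is nonempty: in a divisor $E$ as in \eqref{nz}, take a curve that passes smoothly through a general point in a general direction. Each member of $\mathcal S$ has positive geometric genus, since its normalization carries a nonzero one-form.

Write $mK_X\sim A+D$ with $A$ ample and $D$ effective. Then
\begin{equation}\label{neg}
D\cdot\sigma=-A\cdot\sigma<0\qquad(\sigma\in\mathcal S).
\end{equation}
In particular every $\sigma\in\mathcal S$ lies in the support of $D$.

\smallskip
\noindent\emph{Step 1. Construction of a surface.}
For $\sigma\in\mathcal S$ let $c_\sigma$ be the log canonical threshold of $D$ at the generic point of $\sigma$. A single log resolution $\mu:X'\to X$ of $D$ computes all these thresholds, so they form a finite set of positive rational numbers. Let $c=c_{\sigma_0}$ be the smallest. Then $(X,cD)$ is log canonical at the generic point of every $\sigma\in\mathcal S$, and it is not klt at the generic point of $\sigma_0$.

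Let $\Delta$ be obtained from $cD$ by lowering to $1$ all coefficients larger than $1$. Apply Theorem \ref{HW} to $(X',\mu^{-1}_*\Delta+\operatorname{Exc}(\mu))$. We obtain a projective birational morphism $\pi:X_1\to X$ and a $\QQ$-factorial dlt pair $(X_1,\Delta_1)$ such that $\pi_*\Delta_1=\Delta$, every $\pi$-exceptional divisor has coefficient $1$ in $\Delta_1$, and $K_{X_1}+\Delta_1$ is $\pi$-nef. Define $\Gamma$ by
$$K_{X_1}+\Gamma=\pi^*(K_X+cD).$$
The negativity lemma \cite[Lemma 3.39]{KM98} gives $\pi^*(K_X+\Delta)\ge K_{X_1}+\Delta_1$. Hence $\Gamma\ge\Delta_1\ge0$.

Over the open set where $(X,cD)$ is log canonical, the coefficients of $\Gamma$ are at most $1$, so $\Gamma=\Delta_1$ there. A dlt pair is klt away from its reduced boundary. Since $(X,cD)$ is not klt at the generic point of $\sigma_0$, there is a component $P$ of $\lfloor\Delta_1\rfloor$ with $\sigma_0\subseteq\pi(P)$. Its coefficient in $\Gamma$ is exactly $1$.

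Let $S$ be the minimal resolution of the normalization of $P$, and let $h:S\to X$ be the induced morphism. Adjunction \cite[\S4.1]{Kol13} gives
\begin{equation}\label{adj}
K_S+\Theta\sim_\QQ h^*(K_X+cD),
\end{equation}
where $\Theta$ is the crepant pullback of the different. The different is effective because $\Gamma\ge0$, and $\Theta$ is effective because the resolution is minimal. If $\gamma\subset S$ is a curve with $h(\gamma)\in\mathcal S$, then $(X_1,\Gamma)$ is log canonical at the image of the generic point of $\gamma$. By the easy direction of adjunction, the coefficient of $\gamma$ in $\Theta$ is then at most $1$.

\smallskip
\noindent\emph{Step 2. The surface is ruled and irrational.}
We claim that
\begin{equation}\label{pos}
\gamma^2>0\quad\text{for every curve $\gamma\subset S$ with }h(\gamma)\in\mathcal S.
\end{equation}
Such a curve dominates a curve of positive geometric genus, so $p_a(\gamma)\ge1$. If $\gamma^2\le0$, the bound on its coefficient in $\Theta$ gives
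$$(K_S+\Theta)\cdot\gamma\ge(K_S+\gamma)\cdot\gamma=2p_a(\gamma)-2\ge0 .$$
This contradicts \eqref{neg} and \eqref{adj}, and proves the claim.

Choose a curve $\gamma_0\subset S$ that maps onto $\sigma_0$. The divisor $h^*K_X$ is nef and orthogonal to $\gamma_0$, and $\gamma_0^2>0$. The Hodge index theorem forces $h^*K_X\equiv0$. Therefore
$$N:=-(K_S+\Theta)\equiv c\,h^*A$$
is nef and not numerically trivial. So $K_S$ has negative degree against an ample divisor, and $S$ is birationally ruled by the classification of surfaces. There are two cases.

\emph{Case 1.} The image $h(S)$ is the curve $\sigma_0$. Then $S$ is irrational, since $\sigma_0$ is.

\emph{Case 2.} The image $h(S)$ is a prime divisor $E$. Then $P$ is the strict transform of $E$, so $S\to E$ is birational. Moreover $K_X|_E\equiv0$. By \eqref{nz} we have $h^*\omega\ne0$, so again $S$ is irrational.

In both cases there are morphisms $S\xrightarrow{\rho}S_0\to B$, where $\rho$ is birational and $S_0$ is a $\PP^1$-bundle over a smooth curve $B$ of genus $g\ge1$. Let $f$ denote the class of a fiber on either surface. We record two properties.
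\begin{enumerate}
\item[(i)] $N-\varepsilon f$ is pseudo-effective for some $\varepsilon>0$.
\item[(ii)] If a curve $\gamma\subset S$ has degree $1$ or $2$ over $B$, then $h(\gamma)\in\mathcal S$.
\end{enumerate}
In Case 1, $h$ contracts all rational curves, so it factors through $B$. Then $N$ is numerically a positive multiple of $f$, and every horizontal curve maps onto $\sigma_0$. This gives (i) and (ii).

In Case 2, $N$ is big, which gives (i). Like every one-form on $S$, the form $h^*\omega$ is pulled back from $B$. A curve $\gamma$ as in (ii) is separable over $B$ because $p\ge3$, so $h^*\omega$ is nonzero on $\gamma$. Hence $h(\gamma)$ is a curve in $E$ on which $\omega$ is nonzero. This gives (ii).

\smallskip
\noindent\emph{Step 3. The contradiction.}
Put $\Theta_0=\rho_*\Theta$ and $N_0=\rho_*N=-(K_{S_0}+\Theta_0)$. The divisor $N_0$ is nef, so $\Theta_0\cdot f\le2$.

Suppose that $S_0$ contains a curve $C$ with $C^2<0$. It is horizontal, so $p_a(C)\ge1$. Let $\theta$ be its coefficient in $\Theta_0$. If $\theta\ge1$, then $C\cdot f\le2$, so (ii) applies to the strict transform of $C$. That strict transform has negative self-intersection, contrary to \eqref{pos}. If $\theta<1$, then
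$$-N_0\cdot C\ge(K_{S_0}+C)\cdot C+(\theta-1)C^2>0,$$
contrary to the nefness of $N_0$.

So $S_0$ has no curve of negative self-intersection, and every pseudo-effective class on it is nef. By (i),
$$-K_{S_0}\equiv\varepsilon f+M,\qquad M=(N_0-\varepsilon f)+\Theta_0,$$
with $M$ pseudo-effective. Hence $M$ and $-K_{S_0}$ are nef, and
$$8(1-g)=K_{S_0}^2\ge\varepsilon\,(-K_{S_0}\cdot f)=2\varepsilon>0 .$$
This is impossible because $g\ge1$.
\end{proof}

The last step is the Koszul argument of \cite{Zha97}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\omega$ has no zeros. By Proposition \ref{mmp} we may assume that $K_X$ is nef and big. Proposition \ref{key} and Theorem \ref{van}(b) give
\begin{equation}\label{nak}
H^b(X,\Omega^a_X(-K_X))=0\qquad(a+b\le2).
\end{equation}
The sheaf $Q=\Omega^1_X/\cO_X\omega$ is a vector bundle of rank two with determinant $\cO_X(K_X)$. It fits in exact sequences
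$$0\to\cO_X\to\Omega^1_X\to Q\to0,\qquad 0\to Q\xrightarrow{\omega\wedge}\Omega^2_X\to\cO_X(K_X)\to0 .$$
The first sequence and \eqref{nak} give $H^1(X,Q(-K_X))=0$. The second then shows that $H^0(X,\Omega^2_X(-K_X))$ surjects onto $H^0(X,\cO_X)=k$. This contradicts \eqref{nak}.
\end{proof}

\begin{corollary}\label{ineq}
Let $X$ be a smooth projective variety of dimension $n\le3$ in characteristic $p\ge3$ that lifts to $W_2(k)$. Then $\dim W\le n-\kappa(X)$ for every zero-free $W\subseteq H^0(X,\Omega^1_X)$.
\end{corollary}
\begin{proof}
We have $\dim W\le n$, and we may assume $W\ne0$. If $\dim W=n$, then $K_X$ is trivial. If $\dim W=n-1$, apply Theorem \ref{corank}. The remaining case is $n=3$ and $\dim W=1$, which is Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{curves}
A threefold $X$ as in Theorem \ref{main} has no smooth morphism onto a nonzero abelian variety or onto $\PP^1$.
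\end{corollary}
\begin{proof}
A nonzero invariant form on an abelian variety pulls back under a smooth morphism to a form without zeros. This settles the first case.

Now let $\psi:X\to\PP^1$ be smooth, with fiber class $G$. A divisor $E$ as in Theorem \ref{rays}(2) has all its curves in one ray, so $G|_E$ is ample or numerically trivial. As $G^2=0$, it is numerically trivial. Then $E$ is a component of a smooth fiber and has trivial normal bundle, which is absurd. So every $K_X$-negative extremal ray is spanned by a fiber $\ell$ of a blow-up $X\to X'$, and $K_X\cdot\ell=-1$.

If $G\cdot\ell=0$, then $\psi$ factors through $X'$. The induced morphism has nowhere vanishing differential, so it is smooth, and $X'$ lifts by Lemma \ref{down}. After finitely many such contractions we have $G\cdot\ell\ge1$ for every such ray. Then $K_X+G$ is nef by the cone theorem.

For $a\ge2$ the divisor $L_a=K_X+aG$ is therefore nef and big. If $L_a|_E\equiv0$ for a prime divisor $E$, then $G|_E\equiv0$. So $E$ is a component of a smooth fiber, contrary to Lemma \ref{div}(a). Thus Theorem \ref{van}(b) applies to each $L_a$ with $a\ge2$. With $Q=\Omega^1_{X/\PP^1}$ we have exact sequences
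\begin{gather*}
0\to\cO_X(-L_6)\to\Omega^1_X(-L_4)\to Q(-L_4)\to0,\\
0\to Q(-L_4)\to\Omega^2_X(-L_2)\to\cO_X\to0 .
\end{gather*}
The first gives $H^1(X,Q(-L_4))=0$. The second then gives $H^0(X,\Omega^2_X(-L_2))\ne0$, a contradiction.
\end{proof}

We close by showing that in dimension two an infinite descent can replace the lifting.

\begin{proposition}\label{surf}
On a smooth projective surface of general type in characteristic $p\ge3$, every global one-form has a zero.
\end{proposition}
\begin{proof}
By Lemma \ref{div}(b), a counterexample $X$ contains no $(-1)$-curve, so $K_X$ is nef and big. Choose one with $K_X^2$ smallest. By Ekedahl's theorem \cite{Eke88}, $H^1(X,\cO_X(-K_X))=0$ for every minimal surface of general type in odd characteristic. So \eqref{seq1} splits, and $T_X\cong\cO_X\oplus\cO_X(-K_X)$.

It follows that $H^0(X,T_X)$ is spanned by a vector field $\xi$ without zeros, and that $\xi^p\in k\xi$. Thus $\xi$ defines a free action of $\alpha_p$ or $\mu_p$. The quotient map $\pi:X\to Y$ is a torsor over a smooth projective surface, and $K_X\sim\pi^*K_Y$. Hence $Y$ is of general type and $K_Y^2=K_X^2/p$.

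Locally on $Y$ the torsor has an equation $z^p=u_i$. The forms $du_i$ (for $\alpha_p$) or $du_i/u_i$ (for $\mu_p$) glue to a one-form on $Y$. It has no zeros because $X$ is smooth. This contradicts the choice of $X$.
\end{proof}

\end{document}
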